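\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[textheight=9in,textwidth=6.5in,letterpaper]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\scri}{\mathcal{I}^+}
\newcommand{\hs}{\mathfrak{hs}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\LARGE\textsc{Uniqueness of the Higher Spin\\[.4cm] dS/CFT Correspondence}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.5cm}

\begin{abstract}
\noindent We solve the late-time gauge constraints of minimal higher spin gravity in dS$_4$, for all $n$-point coefficients of the wavefunction at separated points. Future infinity may be $S^3$ or any smooth quotient $S^3/\Gamma$. To any finite order in the fields, every solution is a linear combination of partition functions of free $Sp(N)$ models coupled to flat connections. The derivation uses no AdS duality, reflection positivity, operator product expansion, $1/N$ expansion or initial condition. On $S^3$, cluster decomposition selects a single value of $N$, and analyticity in the scalar field forces it to be a non-negative even integer. On $S^3/\Gamma$, the solutions with the same local operator relations as on $S^3$ form a finite-dimensional space, with one basis vector for each flat $Sp(N)$ connection.
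\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the dS/CFT correspondence, the late-time wavefunction of an asymptotically de Sitter universe is the partition function of a Euclidean CFT at future infinity $\scri$ \cite{dscft}. The best understood candidate in four dimensions is due to Anninos, Hartman and Strominger (AHS) \cite{AHS}, who related the minimal parity-invariant Vasiliev theory \cite{Vas} to $N$ anticommuting scalars with $Sp(N)$ symmetry. The proposal has since been applied to finite deformations \cite{ADH}, supplied with a Hilbert space and cosmological correlators \cite{ADMS,DeLee}, extended to other spectra \cite{CPS,LN}, and connected to the path integral on $S^4$ \cite{Meta}. The argument of AHS is conditional, however. It assumes the conjectured duality between Vasiliev gravity in AdS$_4$ and the $O(N)$ model \cite{KP,GY}, and continues both sides to negative $N$ in perturbation theory. It also concerns only one state and one topology. Here we derive the boundary theory from the gauge constraints in de Sitter space, without choosing a state.

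Specifically, let $\scri=S^3/\Gamma$, where $\Gamma\subset SO(4)$ is a finite group acting freely, possibly trivial. Let $c$ run over the conjugacy classes of $\Gamma$, each merged with its inverse class. The free $Sp(N)$ model coupled to a flat connection $\rho:\Gamma\to Sp(N)$ has the generating function $Z_\rho=\exp\sum_c t_cW_c$. Here $t_c=\tr\rho(c)$, and $W_c$ is the sum of one-loop diagrams that wind around $\scri$ in the class $c$. Our main result is the following.
\begin{quote}
\emph{Let $\Psi$ be a power series in the late-time fields whose coefficients are smooth at separated points and obey the higher spin constraints, in the form of conditions (i) and (ii) of section \ref{s:bulk}. Then at separated points}
\be\label{main}
\Psi=\mu\Big(\exp\sum_c t_cW_c\Big)
\ee
\emph{for a unique linear functional $\mu$ on polynomials in the variables $t_c$. Conversely, every $\mu$ gives a solution.}
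\end{quote}
It follows that, to any finite order in the fields, every solution is a finite linear combination of the $Z_\rho$. In Einstein gravity the constraints leave a new conformally invariant function undetermined at each order \cite{Raju}. In higher spin gravity on $S^3$ they leave only a superposition over $N$.

The proof has two steps. First, the higher spin algebra can move singleton states at distinct points in any way that preserves their two-point functions. Its invariants are therefore sums of Wick contractions. Second, the spin two constraint shows that the coefficient of a contraction does not depend on the lengths of its loops. With further conditions, stated in section \ref{s:comp}, we then derive two things that are usually put in by hand. One is that $N$ is even. The other is the restriction to flat $Sp(N)$ connections, normally obtained by coupling the model to a Chern--Simons field at infinite level \cite{topology}.

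The idea that higher spin symmetry determines correlators is well known. Maldacena and Zhiboedov \cite{MZ} proved that a unitary CFT$_3$ with a unique stress tensor and a higher spin current has free current correlators; see \cite{AD} for higher dimensions. We borrow their strategy of integrating currents around insertions. They assume less about the symmetry than we do, but they use unitarity and the operator product expansion, neither of which is available for a de Sitter wavefunction. Colombo and Sundell \cite{CS} and Didenko and Skvortsov \cite{DS} obtained free correlators as traces in the higher spin algebra, and Sharapov and Skvortsov \cite{SS} classified invariants of this formal algebraic type. That approach leaves a coefficient at each order, to be fixed by comparison with the boundary theory \cite{GSS}. Cutting rules fix the four-point exchange of the higher spin tower, given triple-cut constructibility \cite{HKLM}. What we add is a complete solution among arbitrary smooth coefficient functions. It fixes the relations between different orders, and it covers non-clustering states and nontrivial topologies.

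We do not construct quantum Vasiliev gravity. Our physical assumption is that its gauge symmetry is free of anomalies and acts locally on the late-time data. We do not classify contact terms, so the result does not distinguish between functionals that differ only for overlapping sources \cite{DN}. Nor do we treat the inner product, or boundaries with infinite fundamental group such as $S^1\times S^2$.

\section{CFT$_3$ correlators}\label{s:cft}

\subsection{Currents and charges}

We begin with a notation that treats all spins together. Let $L=-\nabla^2+\frac34$ on the unit $S^3$, and call a local solution of $Lh=0$ harmonic. The Green function $G(x,y)$ of $L$ becomes $1/4\pi|x-y|$ in a flat conformal frame. The singleton module $S_x$ is the space of complex linear functionals
\be
u(h)=\big(p(\partial)h\big)(x)\,,\qquad p\ \text{a polynomial},
\ee
on functions harmonic near $x$. For $u\in S_x$ and $v\in S_y$ with $x\neq y$, define
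\be
G_u(y)=u\big(G(\cdot,y)\big)\,,\qquad G(u,v)=v(G_u)=G(v,u)\,.
\ee
The conformal algebra $\g=so(5,\CC)$ acts on harmonic functions with weight $\frac12$, and on $S_x$ by $(Xu)(h)=-u(Xh)$. Conformal covariance of $G$ reads $XG_u=G_{Xu}$.

Let $\tau$ be the anti-automorphism of $U(\g)$ with $\tau(X)=-X$ for $X\in\g$. The complexified minimal higher spin algebra $\hs$ consists of the elements with $\tau(\xi)=-\xi$, modulo those acting trivially on harmonic functions \cite{East,VasFF}. They obey
\be\label{xiact}
(\xi u)(h)=-u(\xi h)\,,\qquad \xi G_u=G_{\xi u}\,.
\ee
The Flato--Fronsdal theorem \cite{FF,VasFF} states that $V_x=\mathrm{Sym}^2S_x$ is the direct sum of the irreducible conformal modules of spin $s=0,2,4,\dots$ and dimension $s+1$. Thus $V_x$ is the span of traceless currents $J^{(s)}(x)$ and their derivatives, with conservation as the only relation.\footnote{This statement about complex lowest weight modules does not depend on the signature. Its relation to unitary de Sitter representations, which we do not need, is studied in \cite{Letsios}.} It is also spanned by the squares $u^2$, on which $\hs$ acts by $\delta_\xi u^2=2u\,(\xi u)$.

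The Noether current of $\xi$ is the symmetric bilinear expression
\be\label{noether}
j^i_\xi(f,h)=\tfrac14\big[(\xi f)\nabla^ih-h\nabla^i(\xi f)\big]+(f\leftrightarrow h)\,.
\ee
It is conserved for harmonic $f,h$, so it is a smooth conserved vector field on $S^3$ with values in $V_x$. Up to improvement terms it is a sum of currents $J^{(s)}$ contracted with conformal Killing tensors. Write $\oint_x$ for the outward flux through a small sphere around $x$. For $u\in S_x$ and $f,h$ harmonic at $x$,
\be\label{flux}
\oint_x j_\xi(f,h)=0\,,\qquad \oint_x j_\xi(G_u,h)=\tfrac12(\xi u)(h)\,,\qquad \oint_x j_\xi(G_u,G_u)=0\,.
\ee
The first and third formulas follow by contracting the sphere inwards and outwards on $S^3$. The second follows from (\ref{xiact}) and Green's identity $\oint_x(G_u\nabla h-h\nabla G_u)=u(h)$.

\subsection{Wick contractions}

The $Sp(N)$ model on $S^3/\Gamma$ with flat connection $\rho$ is defined by
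\be
I=\frac12\int_{S^3/\Gamma}\Omega_{ab}\,\chi^aL\chi^b\,,\qquad \chi(\gamma x)=\rho(\gamma)\chi(x)\,,
\ee
where $\chi^a$, $a=1,\dots,N$, are anticommuting scalars and $N$ is even. The element $u^2\in V_x$ stands for the operator $\Omega_{ab}\,u(\chi^a)u(\chi^b)$, normal ordered with the $S^3$ propagator.

Call $x_1,\dots,x_n\in S^3$ \emph{separated} if their images in $S^3/\Gamma$ are distinct. For $u_i\in S_{x_i}$ define
\be\label{gdef}
g^\gamma_{ij}=G(u_i,\gamma u_j)=g^{\gamma^{-1}}_{ji}\,,\qquad (j,\gamma)\neq(i,1)\,.
\ee
Give each of $n$ vertices two legs. A \emph{contraction} $C$ pairs the legs into edges and labels each oriented edge by an element of $\Gamma$, with the inverse label for the opposite orientation. An edge from a vertex to itself may not have the label $1$. Let $g_C$ be the product of the factors (\ref{gdef}) over the edges. A contraction is a union of loops. Each loop has a length, and a class $c$ given by the ordered product of its labels.

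The propagator is the image sum $\sum_\gamma G(x,\gamma y)\rho(\gamma)$, so Wick's theorem gives
\be\label{wick}
\langle u_1^2\cdots u_n^2\rangle_\rho=\sum_C g_C\prod_{\text{loops of }C}(-t_c)\,,\qquad t_c=\tr\rho(c)\,.
\ee
In particular $t_1=N$. With sources $B=\sum_s\int\phi^{(s)}\!\cdot J^{(s)}$ the loops exponentiate,
\be
Z_\rho=\langle e^{-B/2}\rangle_\rho=\exp\sum_ct_cW_c\,.
\ee
Here $-W_c$ is the sum of the one-loop contractions of class $c$ in the expansion of $e^{-B/2}$. It does not depend on $\rho$ or $N$.

\subsection{Ward identities}

We will need the flux of a current in the more general sum
\be\label{weighted}
\psi^w_n(u_1^2,\dots,u_n^2)=\sum_Cw(C)\,g_C\,,
\ee
where $w(C)$ is any function of the lengths and classes of the loops of $C$. Insert $j_\xi$ as an extra vertex $0$ and integrate it around $x_1$. A propagator attached to vertex $0$ is singular at $x_1$ only if it ends on vertex $1$ and has the label $1$. By (\ref{flux}), only contractions with exactly one such edge contribute. The integral then erases vertex $0$, joins its two edges, and replaces $u_1$ by $\frac12\xi u_1$ on the leg concerned.

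Conversely, a contraction $C$ of $n$ vertices with a marked leg at vertex $1$ arises in this way twice, once for each leg of vertex $0$. Hence
\be\label{wflux}
\oint_{x_1}\psi^w_{n+1}(j_\xi,u_1^2,\dots,u_n^2)=\delta^{(1)}_\xi\sum_Cw(C^+)\,g_C\,.
\ee
Here $\delta_\xi^{(1)}$ varies $u_1$ alone, and $C^+$ is $C$ with the loop through vertex $1$ lengthened by one step and its class unchanged.

In summary, if the weights do not depend on the lengths of the loops, then the flux of $j_\xi$ generates $\delta_\xi$. The $Sp(N)$ correlators are of this form.

\section{Bulk correlators}\label{s:bulk}

The late-time data of the bulk theory are the leading coefficients $\phi^{(s)}$ of the gauge fields, of dimension $2-s$, and the dimension two coefficient $\sigma=\phi^{(0)}$ of the scalar. This choice for the scalar is the Neumann condition of AHS, and is the one that preserves the higher spin symmetry \cite{unfold,GYrev}. After removing local phases we expand
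\be\label{taylor}
\Psi[\phi]=\sum_{n=0}^\infty\frac{(-1/2)^n}{n!}\,\psi_n(B,\dots,B)\,.
\ee
In this section $J^{(s)}$ is just a name for a derivative with respect to $\phi^{(s)}$. No boundary theory is assumed to exist. The $\psi_n$ are coefficients of $\Psi$ and not of $\log\Psi$, so the constraints on them are linear.

The gauge transformations act on the data as those of conformal higher spin fields \cite{Segal,unfold},
\be\label{gauge}
\delta\phi^{(s)}=\nabla\epsilon^{(s-1)}+\text{traces}+O(\epsilon\phi)+O(\epsilon\phi^2)+\cdots\,,
\ee
with every term local. When $\epsilon$ is a conformal Killing tensor the inhomogeneous term drops out. The linear term is then the rigid action of $\hs$ on the linearized spectrum, which on the $J^{(s)}$ is $\delta_\xi$. The constraints say that $\Psi$ is invariant under (\ref{gauge}). For spin two they are the late-time momentum and Wheeler--DeWitt constraints \cite{Raju}.

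Differentiate $\delta\Psi=0$ with respect to the data at separated points $x_1,\dots,x_n$, and set $\phi=0$. Terms in (\ref{gauge}) of second or higher order in $\phi$ do not contribute, because they are local. Parameters supported away from the $x_i$ show that the currents are traceless and conserved. Next take $\epsilon$ to be a Killing tensor times a cutoff function equal to one near $x_1$ and supported in a small ball. The inhomogeneous term gives a flux around $x_1$, and the linear term transforms the insertion at $x_1$. We arrive at the following conditions, which are our precise hypotheses.
\begin{enumerate}
\item[(i)] At separated points, $\psi_n$ is a linear form on $V_{x_1}\otimes\cdots\otimes V_{x_n}$ that depends smoothly on the points. Differentiating in $x_i$ inserts the corresponding descendant. It is symmetric in the insertions, and unchanged when any one of them is moved by an element of $\Gamma$.
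\item[(ii)] For all $n\geq1$, $\xi\in\hs$ and $O_i\in V_{x_i}$,
\be\label{ward}
\oint_{x_1}\psi_{n+1}(j_\xi,O_1,\dots,O_n)=\psi_n(\delta_\xi O_1,O_2,\dots,O_n)\,.
\ee
\end{enumerate}
These conditions involve only the spectrum and its symmetry algebra. They are insensitive to the form of the bulk vertices and to whether those vertices are local.\footnote{The relative normalization of the charges of different spins is not needed for uniqueness. Section \ref{s:hs} uses only that each $\delta_\xi$ is generated by some conserved current. Section \ref{s:two} uses only the stress tensor, whose normalization fixes the overall scale of $B$.}

\subsection{Higher spin constraints}\label{s:hs}

Fix separated points and set
\be
f(u)=\psi_n(u_1^2,\dots,u_n^2)\,,\qquad \pi(u)=\big(g^\gamma_{ij}\big)\,,
\ee
where $u=(u_1,\dots,u_n)$, and $g^\gamma_{ij}$ and $g_{ji}^{\gamma^{-1}}$ count as one variable. The vector field $\psi_{n+1}(j_\xi(x),u_1^2,\dots,u_n^2)$ is smooth and conserved on $S^3$ away from the points $\gamma x_i$. Its fluxes around these points therefore sum to zero, and (\ref{ward}) gives
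\be\label{global}
\sum_{i=1}^n\sum_{\gamma\in\Gamma}\psi_n\big(u_1^2,\dots,\delta_\xi(\gamma u_i)^2,\dots,u_n^2\big)=0\,.
\ee

The strength of (\ref{global}) comes from the following fact, proved in appendix \ref{a:orbits}.
\begin{quote}
\emph{Let $y_1,\dots,y_m$ be distinct points of $S^3$, and let $v_p,\dot v_p\in S_{y_p}$ with every $v_p\neq0$. Suppose that}
\be\label{compat}
G(\dot v_p,v_q)+G(v_p,\dot v_q)=0\qquad\text{for all }p\neq q\,.
\ee
\emph{Then there is a single $\xi\in\hs$ with $\xi v_p=\dot v_p$ for every $p$.}
\end{quote}
Suppose that all $u_i\neq0$, and let $\dot u$ be a variation with $d\pi_u(\dot u)=0$. The vectors $\gamma u_i$ and $\gamma\dot u_i$ at the $n|\Gamma|$ distinct points $\gamma x_i$ then obey (\ref{compat}). Choose $\xi$ with $\xi(\gamma u_i)=\gamma\dot u_i$ for all $i$ and $\gamma$. By $\Gamma$-invariance the left side of (\ref{global}) is $|\Gamma|\,df_u(\dot u)$. Thus
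\be\label{fibres}
d\pi_u(\dot u)=0\quad\Longrightarrow\quad df_u(\dot u)=0\,.
\ee

In appendix \ref{a:inv} we show that $\pi$ is onto, and that (\ref{fibres}) forces $f$ to be a polynomial in the $g^\gamma_{ij}$. Surjectivity implies that distinct monomials are linearly independent. Since $f$ is homogeneous of degree two in each $u_i$, every index $i$ occurs exactly twice in each monomial. The monomials are therefore the $g_C$. Two contractions give the same monomial precisely when they differ by exchanging the two legs at some vertices. Hence
\be\label{wx}
\psi_n(u_1^2,\dots,u_n^2)=\sum_Cw(C;x_1,\dots,x_n)\,g_C\,,
\ee
with unique coefficients invariant under these exchanges.

The coefficients are smooth in the points. Indeed, by linear independence they can be recovered locally from finitely many values of $\psi_n$ by inverting a smooth matrix. Now differentiate (\ref{wx}) in $x_i$. For both $\psi_n$ and $g_C$ the derivative inserts a descendant, and these terms cancel by (\ref{wx}) itself. What remains is $\sum_C(\partial w)\,g_C=0$, so $\partial w=0$. The space of separated points is connected, and $w(C)$ is a constant.

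By (i) and uniqueness, $w$ is invariant under permutations of the vertices. It is also invariant under moving a vertex by $\gamma\in\Gamma$, which multiplies its incoming label by $\gamma$ on the right and its outgoing label by $\gamma^{-1}$ on the left. These moves can set all labels on a loop but one to the identity, and can conjugate the remaining label. Reading the loop backwards inverts it. So $w(C)$ depends only on the lengths and classes of the loops, and $\psi_n$ has the form (\ref{weighted}).

\subsection{Spin two constraint}\label{s:two}

For trivial $\Gamma$ we have so far found one free coefficient for each product of traces. This parallels the invariants of the rigid symmetry in \cite{DS,SS}, and the invariant states built from different variables in \cite{ADMS}. But we have used only the sum of the fluxes, whereas (\ref{ward}) prescribes each of them.

Comparing (\ref{ward}) with (\ref{wflux}) gives
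\be\label{compare}
\delta_\xi^{(1)}\sum_C\big[w(C^+)-w(C)\big]\,g_C=0\,.
\ee
Take $\xi$ to be the dilatation about $x_1$. It is invertible on $V_{x_1}$, where all dimensions are at least one. The sum itself must therefore vanish, and linear independence gives
\be
w(C^+)=w(C)\,.
\ee
Any loop may be taken to pass through vertex $1$. Every loop can thus be shortened, without changing $w$, to length two if its class is trivial and to length one otherwise. It follows that $w(C)$ depends only on the numbers $k_c$ of loops in each class.

Every set of numbers $k_c\geq0$ occurs, so there is a unique linear functional $\mu$ on $\CC[t_c]$ with $w(C)=\mu\big(\prod_c(-t_c)^{k_c}\big)$. In summary, (i) and (ii) imply
\be\label{solution}
\psi_n(u_1^2,\dots,u_n^2)=\sum_Cg_C\;\mu\Big(\prod_{\text{loops of }C}(-t_c)\Big)\,.
\ee
Conversely, for any $\mu$ this expression obeys (i) by construction and (ii) by (\ref{wflux}).

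\section{Bulk-boundary comparison}\label{s:comp}

The bulk solution (\ref{solution}) is $\mu$ applied to the boundary correlator (\ref{wick}). This proves (\ref{main}).

To express the result in terms of actual $Sp(N)$ models, recall that every symplectic representation of $\Gamma$ is a direct sum of minimal ones $\rho_a$, and is determined up to conjugacy by its character. The $\rho_a$ are the quaternionic irreducible representations, and the sums $r\oplus r^*$ with $r$ a real or complex irreducible representation. Their characters are a basis of the class functions invariant under inversion. We may therefore use linear coordinates $n_a$ defined by
\be\label{na}
t_c=\sum_an_a\tr\rho_a(c)\,.
\ee
Flat symplectic connections are the points where all $n_a$ are non-negative integers. No nonzero polynomial vanishes at all these points, so evaluations at them span the dual of the space of polynomials of degree at most $m$. The $\psi_n$ with $n\leq m$ depend only on the restriction of $\mu$ to that space. Hence \emph{to any finite order in the fields, every solution of the constraints is a finite linear combination of $Sp(N)$ partition functions $Z_\rho$ with even $N$.}

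The proof used no reality condition, so it also applies in Euclidean AdS$_4$. It holds as well for boundaries $S^d/\Gamma$ with any $d\geq3$, after replacing the weight $\frac12$ by $\frac{d-2}2$.

\subsection{Quantization of $N$}

Let $\scri=S^3$, so that there is a single variable $t$, and normalize $\psi_0=1$. We characterize the vacuum by cluster decomposition: in a flat frame, $\psi_n$ factorizes when groups of points are moved far apart. Apply this to $k$ distant pairs of scalar insertions. Only contractions with $k$ loops of length two survive in (\ref{solution}), so $\mu(t^k)=\mu(t)^k$. Thus $\mu$ is evaluation at a single complex number $t=N$, and
\be
\psi_n(J^{(s_1)},\dots,J^{(s_n)})=\langle J^{(s_1)}\cdots J^{(s_n)}\rangle_{Sp(N)}
\ee
for all $n$ and all spins, with the right side regarded as a polynomial in $N$. This is the duality of AHS for the Neumann condition. In particular, quantum corrections that respect the constraints and clustering can only change the relation between $N$ and the bulk coupling.

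To restrict $N$ we set all data except $\sigma$ to zero and make two further assumptions. The first is that the scalar coefficients have no delta function terms. This is what power counting suggests, since a contact term between two dimension one insertions would multiply an operator of dimension $-1$. The operator $G\sigma$ is Hilbert--Schmidt, and for small $\sigma$ the series (\ref{taylor}) sums to
\be\label{det}
\Psi[\sigma]=\Big[\det\big((1+G\sigma)e^{-G\sigma}\big)\Big]^{N/2}\,.
\ee
The eigenvalues of $L$ are $\lambda_k=k^2-\frac14$ with multiplicity $k^2$. For constant $\sigma$ we obtain the function studied in \cite{ADH},
\be
\Psi(\sigma)=\prod_{k=1}^\infty\Big[\Big(1+\frac{\sigma}{\lambda_k}\Big)e^{-\sigma/\lambda_k}\Big]^{Nk^2/2}\,,\qquad|\sigma|<\tfrac34\,.
\ee
The second assumption is that the wavefunction is analytic at all real values of this mode. Near $\sigma=-\frac34$ the product is $(\sigma+\frac34)^{N/2}$ times a nonvanishing analytic function. Therefore
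\be
N\in\{0,2,4,\dots\}\,,
\ee
and for these values $\Psi$ is entire. The case $N=0$ is the constant wavefunction. The $O(N)$ partition functions solve the same constraints, but they diverge at $\sigma=-\frac34$. This is why the boundary scalars must anticommute.

The wavefunction with the Dirichlet condition is obtained from the Neumann one by a change of basis for the scalar \cite{ADH}. Applied to (\ref{det}), this is the usual transform that produces the scalar correlators of the critical model in the $1/N$ expansion \cite{GYcrit}. These too are then obtained without the AdS duality. Spinning correlators in that basis depend on contact terms that we have not classified.

\subsection{Flat connections}

Now fix an even $N$ and return to $S^3/\Gamma$. We ask which solutions have the same local operator relations as the solution with this $N$ on $S^3$. By this we mean two conditions.

The first is that a contractible loop has weight $-N$, so that $\mu$ vanishes on multiples of $t_1-N$. The short distance singularities of (\ref{solution}) are then those of the $Sp(N)$ model. Subtracting them in the usual way defines composite insertions $[u^{2k}]$. Their correlators are given by (\ref{solution}) with $k$ vertices at the same point, omitting contractions in which two of these vertices are joined by an edge with label $1$. On $S^3$ we have
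\be\label{excl}
[u^{2k}]=0\qquad\text{for }k>N/2\,,
\ee
because there are only $N$ anticommuting variables $u(\chi^a)$.\footnote{Finite $N$ relations in the $Sp(N)$ model are discussed in \cite{DDJY}. Recognizing characters by such trace identities is an idea from invariant theory \cite{Procesi}.} The second condition is that (\ref{excl}) also holds in all correlators on $S^3/\Gamma$.

Consider $[u^{2k}]$ together with other insertions. Since $\pi$ is onto, we can make the pairings between $u$ and the other insertions vanish while keeping all remaining pairings arbitrary. In particular
\be
Y=\sum_{\gamma\neq1}G(u,\gamma u)\,\gamma
\ee
is an arbitrary element of the group algebra that is symmetric under $\gamma\to\gamma^{-1}$ and has no identity component. The contractions among the $k$ coincident vertices sum to a polynomial $p_k(Y;t)$. Extend $t$ linearly to the group algebra. There are $2^{k-1}(k-1)!$ ways to join $k$ vertices into one loop, each contributing $-t(Y^k)$. Exponentiating,
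\be
P_Y(z)\equiv\sum_k\frac{(-z/2)^k}{k!}\,p_k(Y;t)=\exp\Big[\tfrac12\,t\big(\log(1+zY)\big)\Big]\,.
\ee
The other insertions supply an arbitrary monomial in the $t_c$. By linear independence of the $g_C$, the two conditions imply that $\mu$ vanishes on the ideal $\mathfrak a$ generated by $t_1-N$ and all $p_k(Y;t)$ with $k>N/2$.

Modulo $\mathfrak a$, the series $P_Y(z)$ is a polynomial of degree at most $N/2$. This remains true when a multiple $b$ of the identity is added to $Y$, because modulo $\mathfrak a$
\be
P_{Y+b}(z)=(1+bz)^{N/2}\,P_Y\Big(\frac z{1+bz}\Big)\,.
\ee
For each $a$ the group algebra contains a symmetric idempotent $e_a$ that has rank two in $\rho_a$ and vanishes in the other minimal representations. In the real case take the orthogonal projector onto a non-null line of $r$. In the complex case take a rank one projector in $r$ together with its transpose in $r^*$. In the quaternionic case take the projector onto a symplectic plane along its symplectic complement. By (\ref{na}), $P_{e_a}(z)=(1+z)^{n_a}$. The coefficient of $z^{N/2+1}$ then shows that
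\be
n_a(n_a-1)\cdots(n_a-N/2)\in\mathfrak a\qquad\text{for every }a\,.
\ee
These polynomials have simple roots. Hence $\mu$ is a linear combination of evaluations at points with non-negative integer $n_a$ and $t_1=N$, which are the flat $Sp(N)$ connections. Conversely, each $Z_\rho$ obeys both conditions, and distinct $\rho$ give linearly independent functionals.

We conclude that \emph{the solutions on $S^3/\Gamma$ with the local operator relations of the $S^3$ solution are exactly}
\be
\Psi=\sum_{\rho\,\in\,\mathrm{Hom}(\Gamma,Sp(N))/Sp(N)}A_\rho\,Z_\rho\,,\qquad A_\rho\in\CC\,.
\ee
For a lens space $S^3/\mathbb Z_p$ they form a space of dimension $\binom{N/2+\lfloor p/2\rfloor}{\lfloor p/2\rfloor}$. The amplitudes $A_\rho$ are all that is left for an initial condition to determine.

\appendix

\section{Higher spin orbits}\label{a:orbits}

In this appendix we prove the statement containing (\ref{compat}). It is a two-sided variant of the Jacobson density theorem \cite{Jacobson}. We write $\Delta=\frac{d-2}2>0$, with $d=3$ in the main text, and first record three standard properties of the singleton.

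First, $S_x$ is irreducible. In flat coordinates centered at $x$ it is a sum of irreducible rotation multiplets $H_\ell$, $\ell\geq0$, with distinct dimensions $\Delta+\ell$. Any submodule is a sum of some of these. Translations map $H_\ell$ nontrivially to $H_{\ell+1}$. For a null vector $z$, the special conformal generator $K_i=2x_i(x\cdot\partial+\Delta)-x^2\partial_i$ acts on harmonic functions by
\be
(z\cdot K)\,(z\cdot x)^{\ell-1}=2(\ell-1+\Delta)\,(z\cdot x)^\ell\neq0\,,\qquad\ell\geq1\,.
\ee
By duality it maps $H_\ell$ nontrivially to $H_{\ell-1}$. A nonzero submodule thus contains every $H_\ell$.

Second, a $\g$-invariant bilinear form $\omega$ on $S_x\times S_y$ vanishes if $x=y$, and is a multiple of $G$ if $x\neq y$. For $x=y$ this follows from dilatation invariance, since all dimensions are positive. For $x\neq y$, put $x$ at the origin and $y$ at infinity, and let $1_x,1_y$ be the evaluation functionals. Translations annihilate $1_y$ and generate $S_x$ from $1_x$. So $\omega(1_x,1_y)$ determines $\omega(\cdot,1_y)$, which determines $\omega$ because $1_y$ generates $S_y$.

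Third, $S_x$ and $S_y$ are not isomorphic for $x\neq y$. Otherwise $G$ would give a nonzero invariant form on $S_x\times S_x$.

Now let $M=\bigoplus_pS_{y_p}$, and regard $v=(v_p)$ and $\dot v=(\dot v_p)$ as vectors in $M$. The summands are irreducible and inequivalent, so every submodule of $M$ is a sum of some of them. All $v_p$ are nonzero, and therefore $U(\g)v=M$. We claim that $(\dot v,-\dot v)$ lies in the subspace
\be
R=\big\{(av,\tau(a)v):a\in U(\g)\big\}\subset M\oplus M\,.
\ee
It suffices to show that every linear functional $(\alpha,\beta)$ vanishing on $R$ vanishes on $(\dot v,-\dot v)$. Given such a functional, define
\be
\omega(av,bv)=\alpha\big(\tau(a)bv\big)=-\beta\big(\tau(b)av\big)\,,\qquad a,b\in U(\g)\,.
\ee
The two expressions agree because $(\alpha,\beta)$ vanishes on the element of $R$ given by $\tau(a)b$. The first depends on $b$ only through $bv$, and the second depends on $a$ only through $av$. So $\omega$ is a well defined bilinear form on $M$. It is invariant, since $\tau(Xa)=-\tau(a)X$ for $X\in\g$. By the second property above it equals a constant $\omega_{pq}$ times $G$ on $S_{y_p}\times S_{y_q}$ for $p\neq q$, and vanishes for $p=q$. Then
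\be
\alpha(\dot v)-\beta(\dot v)=\omega(v,\dot v)+\omega(\dot v,v)=\sum_{p\neq q}\omega_{pq}\big[G(v_p,\dot v_q)+G(\dot v_p,v_q)\big]=0\,,
\ee
which proves the claim. There is thus an $a$ with $av=\dot v$ and $\tau(a)v=-\dot v$. The element $\xi=\frac12(a-\tau(a))$ lies in $\hs$ and obeys $\xi v=\dot v$.

\section{Polynomial invariants}\label{a:inv}

In this appendix we show that $\pi$ is onto and that (\ref{fibres}) makes $f$ a polynomial in $\pi$. This is an analogue of the first fundamental theorem for the orthogonal group \cite{Weyl}. That theorem does not apply directly, since there is no pairing of $S_x$ with itself.

We start with an independence property. Let $v_p\in S_{y_p}$ at finitely many distinct points $y_p\neq x$, and suppose $\sum_pG(u,v_p)=0$ for all $u\in S_x$. The function $\sum_pG_{v_p}$ is analytic away from the $y_p$ and vanishes to all orders at $x$, so it vanishes identically. But $G_{v_p}$ is a multipole field, singular at $y_p$ unless $v_p=0$. Hence all $v_p=0$. Equivalently, \emph{the pairings of a vector in $S_x$ with finitely many independent vectors at other points can be prescribed freely.}

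The pairings of a vector with its own images can be prescribed as well. Fix $i$ and finite-dimensional subspaces $E_j\subset S_{x_j}$, and let $E$ be the direct sum of the $\gamma E_j$ with $(j,\gamma)\neq(i,1)$. We claim that for any linear functional $\lambda$ on $E$ and any numbers $q_\gamma=q_{\gamma^{-1}}$ there is a $v\in S_{x_i}$ with
\be\label{extend}
v\notin E_i\,,\qquad G(v,\cdot)\big|_E=\lambda\,,\qquad G(v,\gamma v)=q_\gamma\quad(\gamma\neq1)\,.
\ee
Choose $v_0$ obeying the middle condition. Put $E_i'=E_i+\CC v_0$, and enlarge $E$ to $E'$ accordingly. Let $T\subset S_{x_i}$ be the subspace of finite codimension that pairs to zero with $E'$. For $k\in T$, the vector $v_0+k$ still obeys the middle condition, and its pairings with its images are those of $v_0$ plus $Q_\gamma(k)=G(k,\gamma k)$. It is enough to show that $Q$ takes every symmetric value on $T\setminus E_i'$.

Finitely many complex homogeneous quadratic equations have a nonzero solution in any space of large enough dimension. Applying this to a subspace of $T$ that meets $E_i'$ trivially, we find $k_0\in T\setminus E_i'$ with $Q(k_0)=0$. The derivative of $Q$ at $k_0$ in the direction $k\in T$ is
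\be
G(k,\gamma k_0)+G(k,\gamma^{-1}k_0)\,.
\ee
Since $k_0\notin E_i'$, the independence property lets us choose the numbers $G(k,\gamma k_0)$ freely, so the derivative is onto. Apply the implicit function theorem on a finite-dimensional subspace of $T$. Every small symmetric value of $Q$ is attained near $k_0$, and hence outside $E_i'$. Rescaling gives every value. This proves (\ref{extend}).

Next we construct a polynomial right inverse of $\pi$. For each variable $e$ in the list (\ref{gdef}), choose one way of writing it as $g_e=g_{ij}^\gamma$. Using (\ref{extend}) repeatedly, pick linearly independent vectors: $a_e\in S_{x_i}$ and $b_e\in S_{x_j}$ for each $e$, and one further vector $o_i\in S_{x_i}$ for each $i$. We require $G(a_e,\gamma b_e)=1$, and that all other pairings among these vectors and their images vanish, apart from those equal to this one by symmetry and $\Gamma$-invariance. Set
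\be
s_i(g)=o_i+\sum_{e\text{ starting at }i}a_e+\sum_{e\text{ ending at }i}\kappa_e\,g_e\,b_e\,,
\ee
where $\kappa_e=\frac12$ if $e$ starts and ends at the same vertex and $\gamma^2=1$, and $\kappa_e=1$ otherwise. Then $s_i(g)\neq0$ and $\pi(s(g))=g$. In particular $\pi$ is onto.

Finally, suppose $\pi(u)=\pi(u')=g$, with $u_i$ and $u_i'$ linearly independent for each $i$. By (\ref{extend}) we can choose $v_1,\dots,v_n$ in turn, with $v_i\notin\mathrm{span}(u_i,u_i')$, such that
\be
G(v_i,\gamma u_j)=G(v_i,\gamma u'_j)=G(v_i,\gamma v_j)=g^\gamma_{ij}\qquad\text{for all }(j,\gamma)\neq(i,1)\,.
\ee
On the straight segments from $u$ to $v$ and from $v$ to $u'$, the map $\pi$ is constant and no component vanishes. By (\ref{fibres}), $f(u)=f(v)=f(u')$. We may take $u'=s(\pi(u))$ whenever each $u_i$ lies outside the finite-dimensional span of the vectors used to build $s_i$. For such $u$,
\be
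f(u)=(f\circ s)\big(\pi(u)\big)\,.
\ee
Both sides are polynomials on every finite-dimensional subspace, so the identity extends to all $u$ by continuity. Since $f\circ s$ is a polynomial, this completes the proof.

\begin{thebibliography}{99}

\bibitem{dscft} A.~Strominger, ``The dS/CFT correspondence,'' hep-th/0106113; E.~Witten, ``Quantum gravity in de Sitter space,'' hep-th/0106109; J.~Maldacena, ``Non-Gaussian features of primordial fluctuations in single field inflationary models,'' astro-ph/0210603.

\bibitem{AHS} D.~Anninos, T.~Hartman and A.~Strominger, ``Higher spin realization of the dS/CFT correspondence,'' arXiv:1108.5735.

\bibitem{Vas} M.~A.~Vasiliev, ``Consistent equations for interacting gauge fields of all spins in 3+1 dimensions,'' Phys.\ Lett.\ B {\bf 243} (1990) 378.

\bibitem{ADH} D.~Anninos, F.~Denef and D.~Harlow, ``The wave function of Vasiliev's universe: a few slices thereof,'' arXiv:1207.4517; D.~Anninos, F.~Denef, G.~Konstantinidis and E.~Shaghoulian, ``Higher spin de Sitter holography from functional determinants,'' arXiv:1305.6321.

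\bibitem{ADMS} D.~Anninos, F.~Denef, R.~Monten and Z.~Sun, ``Higher spin de Sitter Hilbert space,'' arXiv:1711.10037.

\bibitem{DeLee} S.~De and H.~Lee, ``Higher-spin correlators in dS,'' arXiv:2608.05278.

\bibitem{CPS} C.-M.~Chang, A.~Pathak and A.~Strominger, ``Non-minimal higher-spin dS$_4$/CFT$_3$,'' arXiv:1309.7413.

\bibitem{LN} J.~Lang and Y.~Neiman, ``Higher-spin dS/CFT beyond minimal type-A, and the doubled nature of de Sitter space,'' arXiv:2608.29594.

\bibitem{Meta} D.~Anninos, C.~Baracco, V.~A.~Letsios and B.~M\"uhlmann, ``dS$^4$ metamorphosis,'' arXiv:2602.19812.

\bibitem{KP} I.~R.~Klebanov and A.~M.~Polyakov, ``AdS dual of the critical $O(N)$ vector model,'' hep-th/0210114; E.~Sezgin and P.~Sundell, ``Massless higher spins and holography,'' hep-th/0205131.

\bibitem{GY} S.~Giombi and X.~Yin, ``Higher spin gauge theory and holography: the three-point functions,'' arXiv:0912.3462.

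\bibitem{Raju} T.~Chakraborty, J.~Chakravarty, V.~Godet, P.~Paul and S.~Raju, ``The Hilbert space of de Sitter quantum gravity,'' arXiv:2303.16315; see also L.~Freidel, ``Reconstructing AdS/CFT,'' arXiv:0804.0632.

\bibitem{topology} S.~H.~Shenker and X.~Yin, ``Vector models in the singlet sector at finite temperature,'' arXiv:1109.3519; D.~Radi\v{c}evi\'c, ``Singlet vector models on lens spaces,'' arXiv:1210.0255; S.~Banerjee et al., ``Topology of future infinity in dS/CFT,'' arXiv:1306.6629.

\bibitem{MZ} J.~Maldacena and A.~Zhiboedov, ``Constraining conformal field theories with a higher spin symmetry,'' arXiv:1112.1016.

\bibitem{AD} V.~Alba and K.~Diab, ``Constraining conformal field theories with a higher spin symmetry in $d>3$ dimensions,'' arXiv:1510.02535.

\bibitem{CS} N.~Colombo and P.~Sundell, ``Higher spin gravity amplitudes from zero-form charges,'' arXiv:1208.3880.

\bibitem{DS} V.~E.~Didenko and E.~D.~Skvortsov, ``Exact higher-spin symmetry in CFT: all correlators in unbroken Vasiliev theory,'' arXiv:1210.7963.

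\bibitem{SS} A.~Sharapov and E.~Skvortsov, ``Characteristic cohomology and observables in higher spin gravity,'' arXiv:2006.13986.

\bibitem{GSS} P.~Gerasimenko, A.~Sharapov and E.~Skvortsov, ``Slightly broken higher spin symmetry: general structure of correlators,'' arXiv:2108.05441, section 2.

\bibitem{HKLM} Y.-t.~Huang, C.-K.~Kuo, Y.~Liu and J.~Mei, ``Higher-spin holography from $n$-gon triangulation,'' arXiv:2612.47181.

\bibitem{DN} A.~David and Y.~Neiman, ``Higher-spin symmetry vs.\ boundary locality, and a rehabilitation of dS/CFT,'' arXiv:2006.15813.

\bibitem{East} M.~Eastwood, ``Higher symmetries of the Laplacian,'' Ann.\ Math.\ {\bf 161} (2005) 1645.

\bibitem{VasFF} M.~A.~Vasiliev, ``Higher spin superalgebras in any dimension and their representations,'' hep-th/0404124.

\bibitem{FF} M.~Flato and C.~Fronsdal, ``One massless particle equals two Dirac singletons,'' Lett.\ Math.\ Phys.\ {\bf 2} (1978) 421.

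\bibitem{Letsios} V.~A.~Letsios, ``Singletons and the Flato--Fronsdal theorem for $so(d+1,1)$,'' arXiv:2612.36103.

\bibitem{unfold} M.~A.~Vasiliev, ``Holography, unfolding and higher-spin theory,'' arXiv:1203.5554.

\bibitem{GYrev} S.~Giombi and X.~Yin, ``The higher spin/vector model duality,'' arXiv:1208.4036.

\bibitem{Segal} A.~Y.~Segal, ``Conformal higher spin theory,'' hep-th/0207212.

\bibitem{GYcrit} S.~Giombi and X.~Yin, ``On higher spin gauge theory and the critical $O(N)$ model,'' arXiv:1105.4011.

\bibitem{DDJY} D.~Das, S.~R.~Das, A.~Jevicki and Q.~Ye, ``Bi-local construction of $Sp(2N)$/dS higher spin correspondence,'' arXiv:1205.5776.

\bibitem{Procesi} C.~Procesi, ``The invariant theory of $n\times n$ matrices,'' Adv.\ Math.\ {\bf 19} (1976) 306; R.~Taylor, ``Galois representations associated to Siegel modular forms of low weight,'' Duke Math.\ J.\ {\bf 63} (1991) 281.

\bibitem{Jacobson} N.~Jacobson, ``Structure theory of simple rings without finiteness assumptions,'' Trans.\ Amer.\ Math.\ Soc.\ {\bf 57} (1945) 228.

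\bibitem{Weyl} H.~Weyl, \emph{The Classical Groups}, Princeton University Press (1939).

\end{thebibliography}

\end{document}
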